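\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathfrak{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We consider the energy-critical wave equation in two space dimensions, with defocusing exponential nonlinearity and Dirichlet boundary condition. We show that it is globally well-posed in $H^1_0\times L^2$ on every Lipschitz domain, for data of arbitrary energy; the same holds for the Neumann problem on bounded $C^2$ domains. The main ingredient is a Morawetz estimate at Lipschitz boundary points, which we derive from a one-sided form of the conservation of momentum.
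\end{abstract}

\title[Well-posedness for the critical wave equation]{Global well-posedness for the two-dimensional critical wave equation on Lipschitz domains with arbitrary energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In two space dimensions every power nonlinearity is subcritical for the energy, and the critical growth is the one dictated by the Moser--Trudinger inequality. The subject of this paper is the corresponding initial-boundary value problem
\begin{equation}\label{IVP}
\begin{cases}
\partial_t^2u-\Delta u+f(u)=0, & (t,x)\in\R\times\Omega,\\
u=0, & (t,x)\in\R\times\partial\Omega,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is open, $u$ is real-valued, and
\begin{align*}
f(s)=s\big(e^{4\pi s^2}-1\big),\qquad F(s)=\int_0^sf=\frac{e^{4\pi s^2}-1-4\pi s^2}{8\pi}.
\end{align*}
Solutions conserve the energy
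\begin{align*}
E=\int_\Omega\big(u_t^2+|\nabla u|^2+2F(u)\big)\,dx .
\end{align*}
The sharp constant in Moser's inequality \cite{Moser} singles out the value $E=1$, and the regimes $E<1$, $E=1$ and $E>1$ are usually called subcritical, critical and supercritical.

On the whole plane, the wave and Klein--Gordon equations with nonlinearities of this growth have been studied extensively. Nakamura and Ozawa \cite{NO} treated small data. Ibrahim, Majdoub and Masmoudi \cite{IMM} proved global well-posedness for $E\le1$, and scattering in this range was obtained in \cite{IMMN}. For $E>1$ the problem is still locally well-posed, but the flow is no longer uniformly continuous \cite{IMM2}. Nevertheless, Struwe showed that smooth data of any energy give global smooth solutions, first under radial symmetry \cite{Struwe1} and then in general \cite{Struwe2}.

Less is known in the presence of a boundary. For the quintic equation in three dimensions, large data global existence was proved by Smith and Sogge \cite{SmithSogge} outside strictly convex obstacles. On smooth bounded domains it is due to Burq, Lebeau and Planchon \cite{BLP} for the Dirichlet condition and to Burq and Planchon \cite{BP} for the Neumann condition. For the exponential equation, the work closest to ours is that of Ibrahim and Jrad \cite{IJ}. They proved a Strichartz estimate on smooth bounded planar domains and deduced global well-posedness for $E\le1$, while for $E>1$ they established an instability result. To our knowledge, global existence for $E>1$ has remained open, even for smooth data on the disc. We prove it here. For the Dirichlet problem we also lower the regularity of the boundary to Lipschitz, a setting to which the Strichartz estimates of \cite{IJ} do not apply.

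We take from Struwe \cite{Struwe2} the following strategy: the angular part of the energy decays at the tip of a light cone, and this improves the Moser--Trudinger inequality by an arbitrarily large factor. To obtain the decay we use the dilation identity of Morawetz, in the way familiar from critical wave equations \cite{ShatahStruwe}. At a point $x_0\in\partial\Omega$ this identity formally contains the term
\begin{align}\label{bdryterm}
\iint (x-x_0)\cdot\nu\,|\partial_\nu u|^2\,d\sigma\,dt ,
\end{align}
which has no sign. In \cite{BLP} it is controlled through an $L^2$ bound for $\partial_\nu u$ and the relation $(x-x_0)\cdot\nu=O(|x-x_0|^2)$. The latter fails on a Lipschitz boundary, where \eqref{bdryterm} scales like the main terms. We use instead the fact that a Dirichlet wall can only push the wave inwards. The momentum in an inward direction is therefore almost monotone, so it converges at the tip of the cone. This allows us to add a large multiple of the inward direction to the dilation field at a negligible cost, after which the boundary term has a favourable sign. The argument works directly in the energy space and needs no trace of $\nabla u$, either on $\partial\Omega$ or on light cones.

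\subsection{Notation}
We write $B(x_0,r)$ for an open disc, $B_r=B(0,r)$, and $(r,\theta)$ for polar coordinates. Functions in $H^1_0(\Omega)$ or $L^2(\Omega)$ are extended by zero to $\R^2$. The energy density and the Lagrangian density are
\begin{align*}
\en=\tfrac12\big(u_t^2+|\nabla u|^2\big)+F(u),\qquad \ell=\tfrac12\big(u_t^2-|\nabla u|^2\big)-F(u),
\end{align*}
so that $|\ell|\le\en$ and $|u_t||\nabla u|\le\en$. For a vector field $X$ we put $DX(\xi,\xi)=\sum_{i,j}\partial_iX_j\,\xi_i\xi_j$. Once a solution and a point have been fixed, implicit constants may depend on them.

We call an open set $\Omega$ a \emph{Lipschitz domain} if near each boundary point it is, after a rotation, the region above the graph of a Lipschitz function. It need not be bounded, and no uniformity is required. We only use the following consequence. For each $x_0\in\partial\Omega$ there are $r_0>0$, $\gamma\in(0,1)$ and a unit vector $n$ such that, with $\Gamma=\{z: z\cdot n\ge\gamma|z|\}$,
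\begin{align}\label{cone}
x+z\in\Omega\quad\text{whenever}\quad x\in\Omega\cap B(x_0,r_0),\ \ z\in\Gamma\cap B_{r_0}.
\end{align}
Since $x_0\notin\Omega$, it follows that the sector $x_0-(\Gamma\cap B_{r_0})$ is disjoint from $\Omega$.

\subsection{Function Spaces}
We set
\begin{align*}
V=H^1_0(\Omega),\qquad \mathcal H=V\times L^2(\Omega),\qquad \mathcal D=\{w\in V:\Delta w\in L^2(\Omega)\}.
\end{align*}
The Dirichlet resolvent $(1-\Delta)^{-1}$ is dominated by that of the plane, whose convolution kernel is in $L^2$. Hence $\mathcal D\subset L^\infty$. We use Trudinger's inequality in the scale-invariant form of \cite{AT}:
\begin{align}\label{MT}
\int_{\R^2}\big(e^{2\pi w^2}-1\big)\,dx\le C\Vert w\Vert_{L^2}^2\qquad\text{if } w\in H^1(\R^2),\ \Vert\nabla w\Vert_{L^2}\le1 .
\end{align}
It implies that for each $w\in H^1(\R^2)$ and $\alpha>0$ there is $\delta>0$ with
\begin{align}\label{MTlocal}
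\sup_{\Vert v-w\Vert_{H^1}\le\delta}\int_{\R^2}\big(e^{\alpha v^2}-1\big)\,dx<\infty .
\end{align}
Indeed, write $v=\phi+z$ with a fixed $\phi\in C_c^\infty$ and $\Vert z\Vert_{H^1}\le2\delta$, and use
$e^{\alpha v^2}-1\le e^{2\alpha\phi^2}(e^{2\alpha z^2}-1)+(e^{2\alpha\phi^2}-1)$. Now
\begin{align}\label{fbounds}
f(s)^2\lesssim e^{9\pi s^2}-1,\qquad |f(s)-f(s')|\lesssim\big(e^{5\pi s^2}+e^{5\pi s'^2}\big)|s-s'| .
\end{align}
By \eqref{MTlocal}, H\"older's inequality and $H^1\subset L^4$, the map $f:V\to L^2$ is therefore Lipschitz on a neighbourhood of each point, and $F:V\to L^1$ is continuous.

A \emph{solution} on an interval $I$ is a function $u\in C(I;V)\cap C^1(I;L^2)$ such that
\begin{align*}
\frac{d}{dt}\int_\Omega u_t\psi\,dx+\int_\Omega\big(\nabla u\cdot\nabla\psi+f(u)\psi\big)\,dx=0\qquad\text{for all }\psi\in V .
\end{align*}
As $f(u)\in C(I;L^2)$, this is equivalent to Duhamel's formula.

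\subsection{Main Result}
\begin{Definition}\label{defwp}
The problem is called globally well-posed in $\mathcal H$ if it has the following properties.
\begin{itemize}
\item[$(a)$] For every $(u_0,u_1)\in\mathcal H$ there is a solution on $\R$ with these data. It conserves $E$, and it is the only solution with these data on any interval containing $0$.
\item[$(b)$] For every $T>0$, the map $(u_0,u_1)\mapsto(u,u_t)$ is continuous from $\mathcal H$ to $C([-T,T];\mathcal H)$.
\item[$(c)$] If $(u_0,u_1)\in\mathcal D\times V$, then $(u,u_t)\in C(\R;\mathcal D\times V)$. In particular, $u$ is bounded on $[-T,T]\times\Omega$ for every $T$.
\end{itemize}
\end{Definition}

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a Lipschitz domain. Then \eqref{IVP} is globally well-posed in $H^1_0(\Omega)\times L^2(\Omega)$.
\end{theorem}

For the Neumann condition the definitions above are read with $V=H^1(\Omega)$ and $\mathcal D=\{w\in H^2(\Omega):\partial_\nu w=0\}$.

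\begin{theorem}\label{neumann}
Let $\Omega\subset\R^2$ be a bounded $C^2$ domain. Then \eqref{IVP}, with the boundary condition replaced by $\partial_\nu u=0$, is globally well-posed in $H^1(\Omega)\times L^2(\Omega)$.
\end{theorem}

\begin{Remark}
Up to the values of constants, the proofs use only that $f\in C^1(\R)$, that $sf(s)\ge0$ and $|f'(s)|\le Ce^{Cs^2}$ for all $s$, and that $sf(s)\ge12F(s)$ for large $|s|$. They therefore also cover the nonlinearity $se^{s^2}$ of \cite{Struwe2}. We do not claim uniform continuity of the flow on energy balls; compare the instability results of \cite{IJ,IMM2}.
\end{Remark}

\subsection{Organization of the paper}
Section \ref{sectMorawetz} is devoted to the Morawetz estimate. In Section \ref{sectWP} we use it to bound the exponential term, and then prove Theorems \ref{main} and \ref{neumann}. Except in Subsection \ref{sectNeumann}, we work with the Dirichlet condition on a Lipschitz domain.

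\section{The Morawetz Estimate}\label{sectMorawetz}
Since the equation is invariant under translation and reversal of time, we place a possible singularity at $t=0$ and approach it from above. Throughout this section $u$ is a solution on $(0,T]$, and we fix a point of $\overline\Omega$, which we take as the origin. We shall prove the following decay estimate.

\begin{theorem}\label{morawetz}
We have
\begin{align*}
N(t):=\int_{B_t}\Big(\en+u_t\,\frac{x}{t}\cdot\nabla u\Big)(t,x)\,dx\longrightarrow0\qquad\text{as }t\to0 .
\end{align*}
\end{theorem}

It says that any energy which concentrates at the origin must travel radially, close to the surface of the light cone.

\begin{Corollary}\label{angular}
As $t\to0$,
\begin{align*}
\int_{B_t}\Big(\frac{|\partial_\theta u|^2}{r^2}+F(u)\Big)(t,x)\,dx+\int_{B_{3t/4}}\en(t,x)\,dx\longrightarrow0 .
\end{align*}
\end{Corollary}

\begin{proof}
For $r\le t$, the integrand of $N(t)$ is at least
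\begin{align*}
\frac12\Big(1-\frac rt\Big)\big(u_t^2+u_r^2\big)+\frac{|\partial_\theta u|^2}{2r^2}+F(u),
\end{align*}
and each of these terms is nonnegative.
\end{proof}

We begin the proof of Theorem \ref{morawetz} with the conservation laws. Call a vector field $X\in C_c^\infty(\R^2;\R^2)$ \emph{inward} if $\mathrm{id}+\sigma X$ maps $\Omega$ into $\Omega$ for all sufficiently small $\sigma>0$. The next lemma is a one-sided Rellich identity. Inward translations are used in a related way for elliptic regularity in \cite{Savare}.

\begin{lemma}\label{rellich}
If $X$ is inward and $w\in\mathcal D$, then
\begin{align*}
\int_\Omega\Delta w\;X\cdot\nabla w\,dx\le\int_\Omega\Big(\frac12|\nabla w|^2\dv X-DX(\nabla w,\nabla w)\Big)\,dx .
\end{align*}
\end{lemma}

\begin{proof}
For small $\sigma>0$, the map $\mathrm{id}+\sigma X$ is a diffeomorphism of $\R^2$ sending $\Omega$ into itself. Composition with its inverse preserves $C_c^\infty(\Omega)$ and is bounded on $H^1(\R^2)$. Thus $w_\sigma=w\circ(\mathrm{id}+\sigma X)^{-1}$ belongs to $H^1_0(\Omega)$, and
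\begin{align*}
\Vert\nabla w_\sigma\Vert_{L^2}^2-\Vert\nabla w\Vert_{L^2}^2\ge2\int\nabla w\cdot\nabla(w_\sigma-w)\,dx=-2\int_\Omega\Delta w\,(w_\sigma-w)\,dx .
\end{align*}
By a change of variables, the left side equals
\begin{align*}
\sigma\int\big(|\nabla w|^2\dv X-2DX(\nabla w,\nabla w)\big)\,dx+O(\sigma^2).
\end{align*}
Since $w\in H^1(\R^2)$, we have $(w_\sigma-w)/\sigma\to-X\cdot\nabla w$ in $L^2$. It remains to divide by $2\sigma$ and let $\sigma\to0$.
\end{proof}

\begin{lemma}\label{laws}
Let $0<s<t\le T$.
\begin{itemize}
\item[$(i)$] If $\varphi(t,x)$ is bounded and Lipschitz, then
\begin{align}\label{energy}
\Big[\int\varphi\,\en\,dx\Big]_s^t=\int_s^t\!\!\int\big(\varphi_t\,\en-u_t\nabla\varphi\cdot\nabla u\big)\,dx\,dt' .
\end{align}
\item[$(ii)$] If $X$ is inward, then
\begin{align}\label{momentum}
\Big[\int u_t\,X\cdot\nabla u\,dx\Big]_s^t\le-\int_s^t\!\!\int\big(DX(\nabla u,\nabla u)+\ell\dv X\big)\,dx\,dt' .
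\end{align}
\item[$(iii)$] If $\chi\in C_c^\infty(\R^2)$, $c\in\R$, and either $c=0$ or $\supp\chi\subset\Omega$, then
\begin{equation}\label{lagrange}
\begin{aligned}
\Big[\int\chi(u-c)u_t\,dx\Big]_s^t={}&\int_s^t\!\!\int\chi\big(u_t^2-|\nabla u|^2-(u-c)f(u)\big)\,dx\,dt'\\
&-\int_s^t\!\!\int(u-c)\nabla\chi\cdot\nabla u\,dx\,dt' .
\end{aligned}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may assume $t<T$. Let $v=u*\eta_\delta$ be a mollification in time. On $[s,t]$ it is smooth with values in $\mathcal D$, because $\Delta v=v_{tt}+f(u)*\eta_\delta$. Moreover
\begin{align*}
v_{tt}-\Delta v+f(v)=h,\qquad h=f(v)-f(u)*\eta_\delta .
\end{align*}
As $\delta\to0$, we have $(v,v_t)\to(u,u_t)$ in $\mathcal H$, $F(v)\to F(u)$ in $L^1$ and $h\to0$ in $L^2$, uniformly on $[s,t]$. Testing the equation for $v$ with $\varphi v_t$ and with $\chi(v-c)$, both of which lie in $H^1_0(\Omega)$, and passing to the limit gives $(i)$ and $(iii)$. For $(ii)$, the functions $v_t^2$ and $F(v)$ belong to $W^{1,1}(\R^2)$, so
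\begin{align*}
\frac{d}{dt}\int v_t\,X\cdot\nabla v\,dx=\int_\Omega(\Delta v+h)\,X\cdot\nabla v\,dx+\int\Big(F(v)-\frac12v_t^2\Big)\dv X\,dx .
\end{align*}
We apply Lemma \ref{rellich} to $v$, integrate in time and let $\delta\to0$.
\end{proof}

The choice $\varphi=1$ in \eqref{energy} shows that $E$ is conserved. Functions of the form $\varphi=\eta(R\pm t-|x|)$ with $\eta$ nondecreasing give
\begin{align}\label{finitespeed}
\int_{B_R}\en(t)\,dx\le\int_{B_{R+|t-s|}}\en(s)\,dx,\qquad R>0,\quad s,t\in(0,T].
\end{align}
Since $\Vert u_t\Vert_{L^2}^2+\Vert\nabla u\Vert_{L^2}^2\le E$, there is $u_*\in H^1_0(\Omega)$ with
\begin{align}\label{ustar}
\Vert u(t)-u_*\Vert_{L^2}\le\sqrt E\,t .
\end{align}
Let $c_\rho$ be the mean of $u_*$ over $B_{2\rho}$. Jensen's inequality and \eqref{MTlocal} give $e^{2\alpha c_\rho^2}\lesssim_\alpha\rho^{-2}$, that is,
\begin{align}\label{mean}
e^{\alpha c_\rho^2}\lesssim_\alpha\rho^{-1}\qquad\text{for all }\alpha>0,\quad 0<\rho\le1 .
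\end{align}
By \eqref{finitespeed}, the function $\mu(t)=\int_{B_t}\en(t)\,dx$ decreases to a limit $\mu_0\ge0$ as $t\downarrow0$. We next check that little energy lies just outside the cone, and that the inward momentum converges.

\begin{lemma}\label{annulus}
The quantity
\begin{align*}
\omega(\rho)=\sup_{0<t\le\rho}\int_{B_{2\rho}}\en(t)\,dx-\mu_0
\end{align*}
tends to $0$ as $\rho\to0$. Furthermore,
\begin{align}\label{outside}
\int_{B_{2\rho}\setminus B_t}\en(t)\,dx\le\omega(\rho)\qquad\text{for }0<t\le\rho .
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{outside}, and with it $\omega\ge0$, follows from $\mu(t)\ge\mu_0$. Fix $s\in(0,T]$. For $0<t\le\rho<s$, \eqref{finitespeed} gives
\begin{align*}
\int_{B_{2\rho}}\en(t)\,dx\le\int_{B_{s+2\rho}}\en(s)\,dx .
\end{align*}
Hence $\limsup_{\rho\to0}\omega(\rho)\le\mu(s)-\mu_0$, and we let $s\to0$.
\end{proof}

From now on $\chi(x)=\chi_0(x/\rho)$, where $\chi_0\in C_c^\infty(B_2)$ is fixed, $0\le\chi_0\le1$, and $\chi_0=1$ on $B_1$.

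\begin{lemma}\label{momentumlimit}
Suppose that $0\in\partial\Omega$, and let $n$ be as in \eqref{cone}. Then there is $P_0\in\R$ such that
\begin{align*}
\sup_{0<t\le\rho}\Big|\int\chi\,u_t\,n\cdot\nabla u\,dx-P_0\Big|\longrightarrow0\qquad\text{as }\rho\to0 .
\end{align*}
\end{lemma}

\begin{proof}
Let $P(t)=\int_{B_t}u_t\,n\cdot\nabla u\,dx$, which is bounded by $E$. By \eqref{outside}, it differs from the integral in the statement by at most $\omega(\rho)$. So it suffices to show that $P(t)$ has a limit.

If $2\rho<r_0$, the field $X=\chi n$ is inward by \eqref{cone}. Its derivative is $O(\rho^{-1})$ and vanishes outside $B_{2\rho}\setminus B_\rho$. Thus \eqref{momentum} and \eqref{outside} yield
\begin{align*}
P(\rho)\le P(s)+C\omega(\rho),\qquad 0<s<\rho .
\end{align*}
Letting first $s\to0$ and then $\rho\to0$, we find $\limsup_{t\to0}P(t)\le\liminf_{t\to0}P(t)$.
\end{proof}

We can now establish the main estimate of this section.

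\begin{proof}[Proof of Theorem \ref{morawetz}]
In this proof $0<s<t\le\rho$, and the symbol $o(\cdot)$ refers to $\rho\to0$, uniformly in $s$ and $t$. We first choose a vector field $X$ and a constant $c$ for each small $\rho$.

\smallskip
\noindent{\bf Case A.} $0\in\Omega$.\\
We take $X=\chi x$ and $c=c_\rho$. The support of $\chi$ is a compact subset of $\Omega$, so $X$ is inward.

\smallskip
\noindent{\bf Case B.} $0\in\partial\Omega$.\\
We take $X=\chi\,(x+\Lambda\rho n)$ and $c=0$, where $\Lambda$ is fixed so large that $\Lambda-2\ge\gamma(\Lambda+2)$. Then $x+\Lambda\rho n\in\Gamma$ for $|x|\le2\rho$, so $X$ is inward by \eqref{cone}.

\smallskip
In both cases Poincar\'e's inequality gives
\begin{align}\label{poincare}
\Vert u_*-c\Vert_{L^2(B_{2\rho})}\lesssim\rho\Vert\nabla u_*\Vert_{L^2(B_{2\rho})}=o(\rho).
\end{align}
In Case B it applies because $u_*$ vanishes on $-\Gamma\cap B_{2\rho}$, a fixed proportion of the disc. By \eqref{ustar} we also have $\Vert u(t)-c\Vert_{L^2(B_{2\rho})}\lesssim\rho$.

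The matrix $DX-\chi\,\mathrm{Id}$ is bounded uniformly in $\rho$ and vanishes outside $B_{2\rho}\setminus B_\rho$. Since $|\nabla u|^2+2\ell=u_t^2-2F(u)$, we deduce from \eqref{momentum} and \eqref{outside} that
\begin{align*}
\Big[\int u_t\,X\cdot\nabla u\,dx\Big]_s^t\le\int_s^t\!\!\int\chi\big(2F(u)-u_t^2\big)\,dx\,dt'+o(\rho).
\end{align*}
In Case B, Lemma \ref{momentumlimit} shows that the part $\Lambda\rho\chi n$ of $X$ contributes only $o(\rho)$ to the left side. Therefore, in both cases,
\begin{align}\label{virial}
\Big[\int\chi\,u_t\,x\cdot\nabla u\,dx\Big]_s^t\le\int_s^t\!\!\int\chi\big(2F(u)-u_t^2\big)\,dx\,dt'+o(\rho).
\end{align}
Next, $\mu_0\le\int\chi\,\en(t)\,dx\le\mu_0+\omega(\rho)$ on $(0,\rho]$, and so
\begin{align}\label{tenergy}
t\int\chi\,\en(t)\,dx-s\int\chi\,\en(s)\,dx=\int_s^t\!\!\int\chi\,\en\,dx\,dt'+o(\rho).
\end{align}
By \eqref{outside} we have $\int\chi\,(t\en+u_t\,x\cdot\nabla u)\,dx=tN(t)+o(\rho)$. Adding \eqref{virial} and \eqref{tenergy}, we obtain
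\begin{align}\label{dilation}
tN(t)-sN(s)\le\int_s^t\!\!\int\chi\Big(\frac{|\nabla u|^2-u_t^2}{2}+3F(u)\Big)\,dx\,dt'+o(\rho).
\end{align}

To remove the quadratic terms, put
\begin{align*}
Y(t)=\frac14\int\chi(u-c)^2\,dx,\qquad\text{so that}\qquad Y'(t)=\frac12\int\chi(u-c)u_t\,dx .
\end{align*}
The last integral in \eqref{lagrange} is $O(\rho\,\omega(\rho)^{1/2})$, by the Cauchy--Schwarz inequality and \eqref{outside}. Adding one half of \eqref{lagrange} to \eqref{dilation} thus gives
\begin{equation}\label{combined}
\begin{aligned}
tN(t)+Y'(t)\le{}&sN(s)+Y'(s)\\
&+\int_s^t\!\!\int\chi\Big(3F(u)-\frac12(u-c)f(u)\Big)\,dx\,dt'+o(\rho).
\end{aligned}
\end{equation}
We have $uf(u)\ge12F(u)$ for $|u|\ge1$. Where $|u|\ge1+2|c|$, it follows that
\begin{align*}
(u-c)f(u)\ge\tfrac12uf(u)\ge6F(u),
\end{align*}
so the integrand in \eqref{combined} is nonpositive there. Elsewhere it is at most $Ce^{Cc^2}$, which is $O(\rho^{-1})$ by \eqref{mean}. The region of integration has measure $O(\rho^3)$, so the integral is bounded above by $C\rho^2$.

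We now let $s\to0$. Since $0\le N\le E$, we have $sN(s)\to0$. By \eqref{ustar} and \eqref{poincare},
\begin{align*}
\lim_{s\to0}Y(s)=o(\rho^2),\qquad\limsup_{s\to0}|Y'(s)|=o(\rho).
\end{align*}
Hence $tN(t)+Y'(t)\le o(\rho)$ on $(0,\rho]$. Integrating in $t$ and using $Y(\rho)\ge0$, we arrive at
\begin{align}\label{averaged}
\int_0^\rho tN(t)\,dt=o(\rho^2).
\end{align}

It remains to pass from this average to a pointwise statement. By \eqref{dilation} and conservation of energy,
\begin{align*}
\rho N(\rho)\le sN(s)+C(\rho-s)+o(\rho).
\end{align*}
Fix $\eta\in(0,1)$ and average over $s\in[(1-\eta)\rho,\rho]$. In view of \eqref{averaged} and $N\ge0$, this gives $\limsup_{\rho\to0}N(\rho)\le C\eta$. As $\eta$ is arbitrary, the theorem follows.
\end{proof}

\begin{Remark}
The geometry of $\Omega$ has been used only through \eqref{cone} at the origin. In particular, no restriction on the Lipschitz constant is needed.
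\end{Remark}

\section{Well-posedness}\label{sectWP}
\subsection{Estimates for the Exponential Term}
The following lemma is a version of Struwe's improved Moser--Trudinger inequality \cite{Struwe2}. We include a proof of the form that we need.

\begin{lemma}\label{improved}
For all $\alpha,M>0$ there are $\varepsilon\in(0,1)$ and $C>0$ with the following property. If $w\in H^1(B_2)$ satisfies
\begin{align*}
\int_{B_2}|\nabla w|^2\,dx\le M,\qquad\int_{B_{1/2}}|\nabla w|^2\,dx+\int_{B_2}\frac{|\partial_\theta w|^2}{r^2}\,dx\le\varepsilon,
\end{align*}
and $\overline w$ denotes its mean over $B_2$, then
\begin{align*}
\int_{B_1}e^{\alpha(w-\overline w)^2}\,dx\le C .
\end{align*}
\end{lemma}

\begin{proof}
Here constants depend only on $\alpha$ and $M$. Let $w_0(r)$ be the mean of $w$ over the circle of radius $r$, and let $w_1=w-w_0$. Since $e^{\alpha(a+b)^2}\le e^{4\alpha a^2}+e^{4\alpha b^2}$, we may treat $w_0-\overline w$ and $w_1$ separately, with $4\alpha$ in place of $\alpha$.

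By the Cauchy--Schwarz inequality, $|w_0(r)-w_0(1)|\le C$ for $\frac12\le r<2$, and
\begin{align*}
|w_0(r)-w_0(1)|\le C+\Big(\varepsilon\log\frac1r\Big)^{1/2}\qquad\text{for }0<r<\frac12 .
\end{align*}
Averaging these bounds shows that $|\overline w-w_0(1)|\le C$. Consequently, if $8\alpha\varepsilon\le1$,
\begin{align*}
\int_{B_1}e^{4\alpha(w_0-\overline w)^2}\,dx\le C\int_0^1r^{1-8\alpha\varepsilon}\,dr\le C .
\end{align*}

For $w_1$ we use the coordinates $(\sigma,\theta)$ with $\sigma=\log r$. On the half-cylinder $\sigma<\log2$, the hypotheses and Wirtinger's inequality give
\begin{align*}
\iint|\partial_\sigma w_1|^2\,d\sigma\,d\theta\le M,\qquad\iint w_1^2\,d\sigma\,d\theta\le\iint|\partial_\theta w_1|^2\,d\sigma\,d\theta\le\varepsilon .
\end{align*}
Regard $w_1$ as a periodic function of $\theta\in\R$ and set $W=\zeta_1(\sigma)\zeta_2(\theta)w_1$. Here $\zeta_1$ is smooth, equal to $1$ for $\sigma\le0$ and to $0$ for $\sigma\ge\frac12$, while $\zeta_2\in C_c^\infty(\R)$ equals $1$ on $[0,2\pi]$. Then $W\in H^1(\R^2)$ and
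\begin{align*}
\Vert\partial_\sigma W\Vert_{L^2}^2\le C,\qquad\Vert W\Vert_{L^2}^2+\Vert\partial_\theta W\Vert_{L^2}^2\le C\varepsilon .
\end{align*}
The function $\widetilde W(\sigma,\theta)=W(\varepsilon^{1/4}\sigma,\varepsilon^{-1/4}\theta)$ has the same distribution as $W$, and $\Vert\nabla\widetilde W\Vert_{L^2}^2\le C\varepsilon^{1/2}$. For small $\varepsilon$ we may thus apply \eqref{MT} to $(2\alpha/\pi)^{1/2}\widetilde W$. Since $dx=e^{2\sigma}d\sigma\,d\theta\le d\sigma\,d\theta$ on $B_1$, we conclude that
\begin{align*}
\int_{B_1}\big(e^{4\alpha w_1^2}-1\big)\,dx\le\iint_{\R^2}\big(e^{4\alpha W^2}-1\big)\,d\sigma\,d\theta\le C .
\end{align*}
\end{proof}

In the next two lemmas we keep the setting and notation of Section \ref{sectMorawetz}.

\begin{lemma}\label{incone}
For all sufficiently small $t>0$,
\begin{align*}
\int_{B_t}f(u(t,x))^2\,dx\lesssim t .
\end{align*}
\end{lemma}

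\begin{proof}
Let $w(x)=u(t,tx)$. The integrals in the hypotheses of Lemma \ref{improved} are invariant under this scaling. Corollary \ref{angular} controls the gradient on $B_{1/2}$ and the angular derivative on $B_1$. The bound \eqref{outside} with $\rho=t$ controls the gradient on $B_2\setminus B_1$. Hence, for small $t$, Lemma \ref{improved} applies with $\alpha=18\pi$ and $M=E+1$. By \eqref{ustar},
\begin{align*}
|\overline w-c_t|\lesssim t^{-1}\Vert u(t)-u_*\Vert_{L^2}\lesssim1 .
\end{align*}
Using \eqref{fbounds} and \eqref{mean}, we get
\begin{align*}
\int_{B_t}f(u)^2\,dx\lesssim t^2e^{18\pi\overline w^2}\int_{B_1}e^{18\pi(w-\overline w)^2}\,dx\lesssim t^2e^{36\pi c_t^2}\lesssim t .
\end{align*}
\end{proof}

\begin{lemma}\label{noconcentration}
We have $\mu_0=0$. Consequently,
\begin{align*}
\lim_{\rho\to0}\ \sup_{0<t\le\rho}\int_{B_{2\rho}}\en(t)\,dx=0 .
\end{align*}
\end{lemma}

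\begin{proof}
By Lemma \ref{incone}, the function $g=f(u)\mathbf 1_{\{|x|<t\}}$ belongs to $L^\infty((0,T);L^2)$. Let $v$ solve the linear Dirichlet problem $v_{tt}-\Delta v=-g$ with the same data as $u$ at time $T$. Duhamel's formula shows that $(v,v_t)$ is continuous in $\mathcal H$ on the closed interval $[0,T]$.

The difference $z=u-v$ has zero data at time $T$ and solves the linear wave equation on $(0,T]$ with a source that vanishes in the cone $\{|x|<t\}$. Take $\varphi=\eta(t-|x|)$, where $\eta$ is bounded, Lipschitz, nondecreasing, zero on $(-\infty,0]$ and positive elsewhere. The computation leading to \eqref{energy} shows that $\int\varphi\,(z_t^2+|\nabla z|^2)\,dx$ is nondecreasing in $t$. It vanishes at $t=T$, so $z_t$ and $\nabla z$ vanish in the cone. Therefore
\begin{align*}
\int_{B_t}\big(u_t^2+|\nabla u|^2\big)\,dx=\int_{B_t}\big(v_t^2+|\nabla v|^2\big)\,dx\longrightarrow0\qquad\text{as }t\to0 .
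\end{align*}
By Corollary \ref{angular}, $\int_{B_t}F(u)\,dx\to0$ as well. Thus $\mu_0=0$, and the second assertion follows from Lemma \ref{annulus}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We start with the local theory, which is standard for semilinear equations with a locally Lipschitz nonlinearity; see \cite[Chapter 6]{Pazy}, and \cite{IMM2} for the case of the plane.

\begin{lemma}\label{local}
For each $(u_0,u_1)\in\mathcal H$ there is a unique maximal solution $u$ on an interval $[0,T_+)$, where $0<T_+\le\infty$. Write $U=(u,u_t)$.
\begin{itemize}
\item[$(i)$] If $T<T_+$, then all data sufficiently close to $U(0)$ give solutions $\widetilde U$ on $[0,T]$, and $\Vert\widetilde U-U\Vert_{C([0,T];\mathcal H)}\lesssim\Vert\widetilde U(0)-U(0)\Vert_{\mathcal H}$.
\item[$(ii)$] If $U(0)\in\mathcal D\times V$, then $U\in C([0,T_+);\mathcal D\times V)$.
\item[$(iii)$] If $T_+<\infty$, then $f(u)\notin L^1((0,T_+);L^2)$.
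\end{itemize}
\end{lemma}

\begin{proof}
The linear flow is a strongly continuous group on $\mathcal H$ whose generator has domain $\mathcal D\times V$, and $f:V\to L^2$ is Lipschitz near each point. A contraction argument in a small ball about the data gives existence and uniqueness. By compactness of $u([0,T])$, there is $\delta>0$ such that $f$ is Lipschitz, with a common constant, on the balls of radius $\delta$ centred on this set. Gronwall's inequality then gives $(i)$.

If $U(0)\in\mathcal D\times V$, Duhamel's formula gives $\Vert U(h)-U(0)\Vert_{\mathcal H}\lesssim h$. By $(i)$, the function $U$ is locally Lipschitz in time, and hence so is $f(u)$, with values in $L^2$. A Lipschitz function with values in a Hilbert space has a bounded weak derivative, so the linear theory gives $(ii)$.

Finally, suppose that $T_+<\infty$ and $f(u)\in L^1((0,T_+);L^2)$. Then $U(t)$ converges in $\mathcal H$ as $t\to T_+$, by Duhamel's formula, and the solution can be continued. This proves $(iii)$.
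\end{proof}

In view of Lemma \ref{local}, conservation of energy and time reversibility, it only remains to show that $T_+=\infty$. Suppose that $T:=T_+$ is finite, and replace $t$ by $T-t$. We obtain a solution $u$ on $(0,T]$ with $f(u)\notin L^1((0,T);L^2)$. We reach a contradiction by showing that $\Vert f(u(t))\Vert_{L^2}$ stays bounded as $t\to0$. Note that $\Vert u(t)\Vert_{L^2}$ is bounded, by \eqref{ustar}.

We first consider large $|x|$. By \eqref{finitespeed} and conservation of energy,
\begin{align*}
\sup_{0<t\le T}\int_{|x|>R}\en(t)\,dx\le\int_{|x|>R-T}\en(T)\,dx\longrightarrow0\qquad\text{as }R\to\infty .
\end{align*}
Let $\zeta=1-\chi_0(\cdot/R)$. If $R$ is large, then $\Vert\nabla(\zeta u(t))\Vert_{L^2}^2\le\frac29$ for all $t\in(0,T]$. For such an $R$, \eqref{MT} and \eqref{fbounds} give
\begin{align}\label{far}
\sup_{0<t\le T}\int_{|x|\ge2R}f(u)^2\,dx<\infty .
\end{align}

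Next, let $\varepsilon$ be given by Lemma \ref{improved} for $\alpha=18\pi$ and $M=1$. For each $x_0\in\overline\Omega$, Lemma \ref{noconcentration} provides $\rho=\rho(x_0)>0$ such that
\begin{align*}
\int_{B(x_0,2\rho)}|\nabla u(t)|^2\,dx\le\frac\varepsilon2\qquad\text{for }0<t\le\rho .
\end{align*}
Lemma \ref{improved} then applies to $w(x)=u(t,x_0+\rho x)$, whose mean is $O(\rho^{-1}\Vert u(t)\Vert_{L^2})$. Hence
\begin{align}\label{near}
\sup_{0<t\le\rho}\int_{B(x_0,\rho)}f(u)^2\,dx<\infty .
\end{align}
Finitely many of the discs $B(x_0,\rho(x_0))$ cover the compact set $\overline\Omega\cap\overline{B_{2R}}$. By \eqref{far} and \eqref{near}, $\Vert f(u(t))\Vert_{L^2}$ is bounded near $t=0$. This contradiction proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{neumann}}\label{sectNeumann}
All integrals involving $u$ are now restricted to $\Omega$. Using a bounded extension operator $H^1(\Omega)\to H^1(\R^2)$ in \eqref{MTlocal}, we see that $f:V\to L^2$ is again Lipschitz near each point. So Lemma \ref{local} holds. The identities \eqref{energy} and \eqref{lagrange} hold as before, the latter for every $c$, since the test functions only need to lie in $H^1(\Omega)$.

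If $X$ is a $C^1$ field tangent to $\partial\Omega$ and $w\in\mathcal D$, then Lemma \ref{rellich} holds with equality. Indeed, $w\in H^2(\Omega)$, and the boundary term in the divergence theorem is
\begin{align*}
\int_{\partial\Omega}\Big(\partial_\nu w\;X\cdot\nabla w-\frac12|\nabla w|^2\,X\cdot\nu\Big)\,d\sigma=0 .
\end{align*}
Hence \eqref{momentum} holds for such fields. Lemma \ref{annulus} and the analysis at interior points are unchanged, and \eqref{far} is not needed.

Consider a boundary point, taken as the origin. Near it, write $\Omega=\{x_2>\phi(x_1)\}$ with $\phi\in C^2$ and $\phi(0)=\phi'(0)=0$. The map
\begin{align*}
\mathcal R(x)=\big(x_1,\,2\phi(x_1)-x_2\big)
\end{align*}
is an area-preserving involution which exchanges the two sides of the boundary. If $S(x)=(x_1,-x_2)$, then
\begin{align}\label{reflection}
\mathcal R(x)=Sx+O(|x|^2),\qquad D\mathcal R(x)=S+O(|x|).
\end{align}
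We extend $u(t)$ and $u_*$ to a fixed neighbourhood of the origin by composing with $\mathcal R$, and denote the resulting $H^1$ functions by $\tilde u(t)$ and $\tilde u_*$. Let $c_\rho$ now be the mean of $\tilde u_*$ over $B_{2\rho}$. Then \eqref{mean} holds for small $\rho$, and \eqref{poincare} holds with $c=c_\rho$.

In the proof of Theorem \ref{morawetz} we use this value of $c$ and the field
\begin{align*}
X=\chi\,(x+a(x)),\qquad a(x)=\big(0,\,x_1\phi'(x_1)-\phi(x_1)\big).
\end{align*}
On $\partial\Omega$ we have $x+a(x)=x_1(1,\phi'(x_1))$, so $X$ is tangent to the boundary. Since $|a|\lesssim\rho^2$ and $|Da|\lesssim\rho$ on $B_{2\rho}$, the field $\chi a$ contributes $O(\rho^2)$ to each side of \eqref{momentum}. This gives \eqref{virial}, and the rest of that proof applies as written. Thus Corollary \ref{angular} holds.

By \eqref{reflection}, for small $t$,
\begin{align*}
\int_{B_{t/2}}|\nabla\tilde u|^2\,dx+\int_{B_{2t}}\frac{|\partial_\theta\tilde u|^2}{r^2}\,dx
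\lesssim\int_{\Omega\cap B_{3t/4}}|\nabla u|^2\,dx+\int_{\Omega\cap B_{3t}}\frac{|\partial_\theta u|^2}{r^2}\,dx+t^2E .
\end{align*}
The right side tends to $0$, by Corollary \ref{angular} and by \eqref{outside} with $\rho=2t$. Also $\Vert\tilde u(t)-\tilde u_*\Vert_{L^2(B_{2t})}\lesssim t$. So the proof of Lemma \ref{incone} applies to $\tilde u$. Lemma \ref{noconcentration} follows, with $v$ solving the linear Neumann problem. Finally,
\begin{align*}
\int_{B_{2\rho}}|\nabla\tilde u|^2\,dx\lesssim\int_{\Omega\cap B_{3\rho}}|\nabla u|^2\,dx,
\end{align*}
and the right side tends to $0$ as $\rho\to0$, uniformly for $0<t\le\rho$. Applying Lemma \ref{improved} to $\tilde u$ gives \eqref{near} at boundary points. We conclude by compactness of $\overline\Omega$, as in the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AT} S.~Adachi and K.~Tanaka. Trudinger type inequalities in $\R^N$ and their best exponents. \emph{Proc. Amer. Math. Soc.}, 128:2051--2057, 2000.

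\bibitem{BLP} N.~Burq, G.~Lebeau, and F.~Planchon. Global existence for energy critical waves in 3-D domains. \emph{J. Amer. Math. Soc.}, 21:831--845, 2008.

\bibitem{BP} N.~Burq and F.~Planchon. Global existence for energy critical waves in 3-D domains: Neumann boundary conditions. \emph{Amer. J. Math.}, 131:1715--1742, 2009.

\bibitem{IJ} S.~Ibrahim and R.~Jrad. Strichartz type estimates and the well-posedness of an energy critical 2D wave equation in a bounded domain. \emph{J. Differential Equations}, 250:3740--3771, 2011. arXiv:1008.2633.

\bibitem{IMM} S.~Ibrahim, M.~Majdoub, and N.~Masmoudi. Global solutions for a semilinear, two-dimensional Klein--Gordon equation with exponential-type nonlinearity. \emph{Comm. Pure Appl. Math.}, 59:1639--1658, 2006.

\bibitem{IMM2} S.~Ibrahim, M.~Majdoub, and N.~Masmoudi. Well- and ill-posedness issues for energy supercritical waves. \emph{Anal. PDE}, 4:341--367, 2011.

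\bibitem{IMMN} S.~Ibrahim, M.~Majdoub, N.~Masmoudi, and K.~Nakanishi. Scattering for the two-dimensional energy-critical wave equation. \emph{Duke Math. J.}, 150:287--329, 2009. arXiv:0806.3150.

\bibitem{Moser} J.~Moser. A sharp form of an inequality by N.~Trudinger. \emph{Indiana Univ. Math. J.}, 20:1077--1092, 1971.

\bibitem{NO} M.~Nakamura and T.~Ozawa. Global solutions in the critical Sobolev space for the wave equations with nonlinearity of exponential growth. \emph{Math. Z.}, 231:479--487, 1999.

\bibitem{Pazy} A.~Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, New York, 1983.

\bibitem{Savare} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.}, 152:176--201, 1998.

\bibitem{ShatahStruwe} J.~Shatah and M.~Struwe. Regularity results for nonlinear wave equations. \emph{Ann. of Math. (2)}, 138:503--518, 1993.

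\bibitem{SmithSogge} H.~F. Smith and C.~D. Sogge. On the critical semilinear wave equation outside convex obstacles. \emph{J. Amer. Math. Soc.}, 8:879--916, 1995.

\bibitem{Struwe1} M.~Struwe. Global well-posedness of the Cauchy problem for a super-critical nonlinear wave equation in two space dimensions. \emph{Math. Ann.}, 350:707--719, 2011.

\bibitem{Struwe2} M.~Struwe. The critical nonlinear wave equation in two space dimensions. \emph{J. Eur. Math. Soc.}, 15:1805--1823, 2013.

\end{thebibliography}

\end{document}
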